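\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The cancelation length]{A short proof that the cancelation length does not depend on the word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandenbursky, Gal, K\k{e}dra and Marcinkowski proved that all words representing a given element of a Coxeter group or a right angled Artin group have the same cancelation length. We give one short proof for both classes, starting from the defining relations. The main step shows that, in any group, it is enough to check the conjugates of the generators. Dyer's deletion formula for the reflection length is obtained as a special case.
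\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This note compares two ways of measuring how far a word is from being trivial. We begin with the definitions. Fix a group $G$ with a symmetric generating set $S$, not necessarily finite, and write $\overline S$ for the set of all conjugates of elements of $S$. The conjugation invariant word norm and the biinvariant word metric are
$$
\|g\|:=\min\{k\geq 0\mid g=t_1\cdots t_k,\ t_i\in\overline S\},
\qquad
{\bf d}(g,h):=\|gh^{-1}\|.
$$
The {\em cancelation length} $|w|_\times$ of a word $w$ in the alphabet $S$ is the least $k$ such that erasing some $k$ letters of $w$ leaves a word representing $1$.

Words need not be reduced, and they are multiplied by concatenation. When $\|\cdot\|$ or ${\bf d}$ is applied to words, it refers to the elements they represent. We write $v=_Gw$ if $v$ and $w$ represent the same element.

\subsection*{Independence of the word}
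We reprove the first theorem of Brandenbursky, Gal, K\k{e}dra and Marcinkowski \cite{BGKM}.

\begin{theorem}[\cite{BGKM}]\label{T:main}
Let $G$ be a Coxeter group or a right angled Artin group, and let $S$ consist of the standard generators and their inverses. Then
$$
|w|_\times=\|w\|
$$
for every word $w$. In particular, $v=_Gw$ implies $|v|_\times=|w|_\times$.
\end{theorem}

The theorem turns a minimum over infinitely many factorizations into a finite problem about one word. In \cite{BGKM} it underlies the algorithm for the norm on a free group, the embedding of trees, and the dichotomy for cyclic subgroups of Coxeter groups. We do not revisit these applications or the results of \cite{BGKM} on quasimorphisms. For a recent application to asymptotic cones see \cite{KLN}.

\subsection*{Earlier proofs}
The original argument, by balanced relations, had a gap. The erratum to \cite{BGKM} proves the theorem for the two classes separately. For right angled Artin groups it uses the solution of their word problem. For Coxeter groups it uses Tits' solution of the word problem, the balancedness of the braid relations, and a theorem of Dyer \cite{Dyer01}, which is Theorem~\ref{T:main} for reduced words in a Coxeter group.

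The shortest route to Dyer's theorem known to us is through a result of Baumeister, Dyer, Stump and Wegener \cite[Proposition 2.2]{BDSW}, whose argument follows \cite{Dyer01}. One takes a ${\bf d}$-geodesic and repeatedly lowers a vertex at which the ordinary word length has a peak. To lower a peak, one passes to a coset of a dihedral reflection subgroup and checks cases there. This passage rests on Dyer's theory of reflection subgroups and their Bruhat graphs \cite{Dyer90,Dyer91}.

\subsection*{Reduction to norm one}
We keep Dyer's idea of lowering a peak, but carry it out differently. Each of the two neighbors of a peak is obtained from it by deleting a letter, so {\em deleting both letters} gives a lower common neighbor. This makes sense in every group and gives the following criterion.

\begin{proposition}\label{P:criterion}
Let $G$ be any group with a symmetric generating set $S$. Suppose that $|w|_\times=1$ for every word $w$ with $\|w\|=1$. Then $|w|_\times=\|w\|$ for every word $w$.
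\end{proposition}

For the groups in Theorem~\ref{T:main} the hypothesis follows from a classical counting argument, which we give in full (Lemma~\ref{L:one}). The proof therefore needs no reflection subgroups, no solution of a word problem and no balanced relations. It invokes no outside result.

\section{The cancelation length}\label{S:proof}

Let $w=s_1\dots s_n$ be a word. Denote by $w_i$ the word obtained by deleting its $i$-th letter, and put
$$
t_i:=(s_1\cdots s_{i-1})\,s_i\,(s_1\cdots s_{i-1})^{-1}\in\overline S,
\qquad
T(w):=(t_1,\dots,t_n).
$$
Then
\begin{equation}\label{Eq:delete}
w=_G t_i\,w_i.
\end{equation}
Thus ${\bf d}(w,w_i)\leq 1$, and consequently $\|w\|\leq|w|_\times$.

\subsection*{Deleting two letters}

\begin{proof}[Proof of Proposition \ref{P:criterion}]
We show that every word $w$ of norm $k\geq1$ has a letter whose deletion leaves a word of norm $k-1$. Applying this $k$ times gives $|w|_\times\leq\|w\|$, as required.

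The proof is by induction on $k$, and the case $k=1$ is the hypothesis. Let $k\geq2$. Choose a word $u$ with as few letters as possible such that
\begin{equation}\label{Eq:u}
{\bf d}(w,u)=1\qquad\text{and}\qquad\|u\|=k-1.
\end{equation}
Such words exist by the definition of the norm. The word $wu^{-1}$ has norm one, so it becomes trivial after deleting one letter. If this letter lies in $w$, then $w_i=_Gu$ for some $i$ and we are done.

Otherwise $w=_Gu_i$ for some $i$. By induction $\|u_j\|=k-2$ for some $j$, and $j\neq i$ because $\|u_i\|=k$. Let $u'$ be $u$ with both the $i$-th and the $j$-th letter deleted. It arises by a single deletion from $u_i$, and also from $u_j$. Hence
$$
{\bf d}(w,u')\leq1\qquad\text{and}\qquad\|u'\|\leq k-1.
$$
Both are equalities, since $k\leq{\bf d}(w,u')+\|u'\|$. So $u'$ satisfies \eqref{Eq:u} and has fewer letters than $u$, a contradiction.
\end{proof}

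\subsection*{Conjugates of generators}
For Coxeter groups the next lemma is a case of the strong exchange condition \cite[Theorem 5.8]{Hum}, and the count modulo two in its proof is that of \cite[Chapter IV, \S1]{Bou}. The signed count is a coefficient of a cocycle of Dyer \cite{Dyer90}; see also \cite[Theorem 3.1]{PS}.

\begin{lemma}\label{L:one}
Let $G$ and $S$ be as in Theorem \ref{T:main}. If a word $w$ represents an element $t\in\overline S$, then $w_i=_G1$ for some $i$.
\end{lemma}

\begin{proof}
By \eqref{Eq:delete} it suffices to show that $t$ occurs in $T(w)$. For a word $v$ define $\nu(v)$ as follows.
\begin{itemize}
\item In the Coxeter case, it is the number of occurrences of $t$ in $T(v)$, modulo two.
\item In the Artin case, it is the number of occurrences of $t$ in $T(v)$ minus the number of occurrences of $t^{-1}$. Here $t\neq t^{-1}$, because $t$ has exponent sum $\pm1$.
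\end{itemize}

We claim that $\nu(v)$ depends only on the element represented by $v$. The sequence $T(xry)$ consists of $T(x)$, then $T(r)$ conjugated by $x$, then $T(y)$ conjugated by $xr$. Replacing $r$ by a word equal to it in $G$ affects only the middle block. By the definition of $G$, two kinds of replacement need to be considered.
\begin{enumerate}
\item Inserting or removing $ss^{-1}$ with $s\in S$, where $s^{-1}=s$ in the Coxeter case. Since $T(ss^{-1})=(s,s^{-1})$, this inserts or removes two mutually inverse entries. Together they contribute zero to $\nu$.
\item Exchanging the sides of a defining relation $aba\ldots=bab\ldots$ with $m$ letters on each side. This reverses the middle block. Indeed, in the Artin case $m=2$, and the two sequences are $(a,b)$ and $(b,a)$. In the Coxeter case their $i$-th entries are $(ab)^{i-1}a$ and $(ba)^{i-1}b=(ab)^{m-i}a$.
\end{enumerate}
This proves the claim.

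Now write $t=_Gxsx^{-1}$, where $x$ is a word and $s\in S$. Since $xs=_Gtx$, we get $T(xsx^{-1})$ from $T(xx^{-1})$ by inserting $t$ in the middle and conjugating all later entries by $t$. Conjugation by $t$ neither creates nor destroys an occurrence of $t$ or of $t^{-1}$. Therefore
$$
\nu(w)=\nu(xsx^{-1})=\nu(xx^{-1})+1=1,
$$
and $t$ occurs in $T(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Lemma \ref{L:one} verifies the hypothesis of Proposition \ref{P:criterion}.
\end{proof}

\subsection*{Balanced relations and parabolic subgroups}
In \cite{BGKM} a relation is called {\em balanced} if any element obtained by deleting $k$ letters from one side can also be obtained by deleting $k$ letters from the other. Proposition 2.5 there asserts that the cancelation length is independent of the word whenever all defining relations are balanced. The erratum leaves this general statement unproved. The following example shows that it fails already in norm one.

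\begin{example}\label{E:balanced}
Let
$$
G=\langle a,b\mid ab=ba,\ a^5b^2=a^2b^5\rangle\cong{\mathbf Z}^2/\langle(3,-3)\rangle.
$$
The first relation is clearly balanced. Keeping $n$ letters of either side of the second leaves a word $a^ib^{n-i}$, whose value in $G$ is determined by $n$ and $i \bmod 3$. For $n\leq1$ the two sides give the same words. For $2\leq n\leq5$ each side gives all three residues. For $n=6$ they give $i\in\{4,5\}$ and $i\in\{1,2\}$, and $n=7$ is the relation itself. So the second relation is balanced too.

However, $a^2b^{-3}=_Ga^{-1}$, while neither $ab^{-3}$ nor $a^2b^{-2}$ is trivial. Hence $|a^2b^{-3}|_\times>1=|a^{-1}|_\times$.
\end{example}

Finally, we recover the statement on parabolic subgroups from \cite{BGKM}.

\begin{corollary}\label{C:parabolic}
Let $G$ and $S$ be as in Theorem \ref{T:main}, and let $P$ be the subgroup generated by a symmetric subset $S'\subset S$. Then the conjugation invariant word norm $\|\cdot\|_P$ of $(P,S')$ is the restriction of $\|\cdot\|$.
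\end{corollary}

\begin{proof}
Every word $w$ in the alphabet $S'$ satisfies $\|w\|\leq\|w\|_P\leq|w|_\times=\|w\|$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BDSW}
{\sc Baumeister, B., Dyer, M., Stump, C., and Wegener, P.}
A note on the transitive Hurwitz action on decompositions of parabolic Coxeter elements.
{\em Proc. Amer. Math. Soc. Ser. B 1} (2014), 149--154.

\bibitem{Bou}
{\sc Bourbaki, N.}
{\em Groupes et alg\`ebres de Lie, Chapitres IV--VI}.
Hermann, Paris, 1968.

\bibitem{BGKM}
{\sc Brandenbursky, M., Gal, \'S. R., K\k{e}dra, J., and Marcinkowski, M.}
The cancellation norm and the geometry of bi-invariant word metrics.
{\em Glasg. Math. J. 58} (2016), 153--176.
Version with the erratum of March 2023: arXiv:1310.2921.

\bibitem{Dyer90}
{\sc Dyer, M.}
Reflection subgroups of Coxeter systems.
{\em J. Algebra 135} (1990), 57--73.

\bibitem{Dyer91}
{\sc Dyer, M.}
On the ``Bruhat graph'' of a Coxeter system.
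{\em Compositio Math. 78} (1991), 185--191.

\bibitem{Dyer01}
{\sc Dyer, M.}
On minimal lengths of expressions of Coxeter group elements as products of reflections.
{\em Proc. Amer. Math. Soc. 129} (2001), 2591--2595.

\bibitem{Hum}
{\sc Humphreys, J. E.}
{\em Reflection groups and Coxeter groups}.
Cambridge University Press, 1990.

\bibitem{KLN}
{\sc K\k{e}dra, J., Libman, A., and Nie, Z.}
Torsion in asymptotic cones of free groups.
arXiv:2608.10854.

\bibitem{PS}
{\sc Paris, L., and Soergel, M.}
Word problem and parabolic subgroups in Dyer groups.
arXiv:2212.10862.

\end{thebibliography}

\end{document}
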